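# Periodicity of the colored Khovanov stable homotopy type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colored Khovanov homology carries Hogancamp's periodicity operators $u_n$. We show that, for every color $n$, the operator $2u_n$ is realized on the colored stable homotopy type of Lobb–Orson–Schütz. After inverting 2 the $u_n$ have canonical lifts, which satisfy the Gorsky–Oblomkov–Rasmussen relations and exhibit the $n$-colored unknot as a mapping cone built from the $(n-1)$-colored unknot. The factor 2 cannot be removed for odd $n\ge3$ or for $n=4$, and for odd $n\geq 7$ even $u_n^2$ is not realized. We also complete the computation for the 2-colored trefoil.

## 1. Introduction

### 1.1. Periodicity

The Jones–Wenzl projector $p_n$ has denominators $1-q^{2k}$, and its categorification $P_n$ [CK, R] is an infinite complex. Hogancamp [H] accounted for the denominators by endomorphisms $u_1,\dots,u_n$ of $P_n$, where $u_k$ has homological degree $2k-2$ and quantum degree $2k$. The first is a dot, and the last shifts the Cooper–Krushkal recursion by one period. The Gorsky–Oblomkov–Rasmussen model for the homology of the colored unknot [GOR] is the Koszul complex of the quadratics
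$$r_k=\sum_{i+j=k+1}u_iu_j,\qquad 1\le k\le n.$$

### 1.2. Spacification

Building on Lipshitz–Sarkar [LS], Lobb–Orson–Schütz [LOS] and Willis [W] defined a stable homotopy type $\mathcal X_{\rm col}(L_c)$ for colored links. In [LOS] the periodic Cooper–Krushkal projector is lifted for the colors 1 and 2, and the period is conjectured to double for the 3-colored unknot.

Stoffregen–Willis [SW] proved that conjecture. They constructed a spectral projector $\mathcal P_n$ whose endomorphism ring spectrum is
$$R_n=\bigvee_w R_n^w,\qquad R_n^w\simeq\mathcal X^{2w-n}_{\rm col}(U_n),$$
where $U_n$ is the $n$-colored unknot. An endomorphism of $P_n$ lifts to $\mathcal P_n$ exactly when its class in $H_*R_n$ is *spherical*, meaning that it lies in the Hurewicz image. They showed that $u_2$ and $u_3^2$ are spherical and that $u_3$ is not. They conjectured that some power of each $u_n$ is spherical, and asked for spectral versions of the model of [GOR] and of Hogancamp's bounded projector.

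Finiteness of the stable stems makes some multiple of $u_n$ spherical, with a bound that grows with $n$. We prove the best possible uniform bound.

**Theorem 1.1.** *For every $n$, the class $2u_n$ is spherical.*

Hence, for every component of $L_c$ of color at least $k$, twice Hogancamp's operator is induced by maps $\Sigma^{2k-2}\mathcal X^j_{\rm col}(L_c)\to\mathcal X_{\rm col}^{j+2k}(L_c)$.

More is true once the Hopf map $\eta$ is killed. Call a connective commutative ring spectrum $E$ *admissible* if $\pi_0E$ is a subring of $\mathbb Q$ and $\eta=0$ in $\pi_1E$. Examples are $\mathbb S[1/2]$, $MU$, $ku$ and $H\mathbb Z$.

**Theorem 1.2.** *Let $E$ be admissible and $n\ge2$. With suitable signs, $u_1,\dots,u_n$ lift to classes in $\pi_*(E\wedge R_n)$ satisfying $r_1=\dots=r_n=0$. The first $n-1$ lifts come from $B=E\wedge R_{n-1}$, and there is a cofiber sequence*
$$\Sigma^{2n-2}q^{2n+2}B[u_n]\xrightarrow{\ r_n\ }B[u_n]\longrightarrow E\wedge R_n ,$$
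*where $B[u_n]=\bigvee_{k\ge0}B\,u_n^k$.*

So at odd primes the Cooper–Krushkal period lifts unchanged for every color. Hogancamp's bounded projector lifts as well (Corollary 3.5).

### 1.3. Computational results

The case $n=3$ suggests that $u_n^2$ might always be spherical. This is false. Write $X(\varepsilon,3)=S^3\cup_{\eta^2}e^6$, and write $T_2^0$ for the 0-framed 2-colored right-handed trefoil.

**Theorem 1.3.**

1. *If $n\ge3$ and $k$ are odd, then $u_n^k$ is not spherical.*
2. *If $n\ge7$ is odd, then $u_n^2$ is not spherical.*
3. *$\mathcal X_{\rm col}^4(U_4)\simeq X(\varepsilon,3)\vee S^4$. The class $u_4$ is not spherical, but $u_4^2$ is.*
4. *$\mathcal X_{\rm col}(U_4)[1/2]$ is a wedge of Moore spectra.*
5. *$\mathcal X_{\rm col}^{10}(T_2^0)\simeq X(\varepsilon,3)\vee S^4$.*

Part 5 settles the one quantum degree of the trefoil left undetermined in [LOS]. We do not determine the least spherical power of $u_n$ for $n\ge5$.

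### 1.4. Plan of the paper

Section 2 collects properties of $R_n$. In Section 3 we obtain the lifts by expanding a dot as $x=u_1+u_2y+u_3y^2+\cdots$. Ballinger–Gorsky–Hogancamp–Wang [BGHW] found this formula in rational $y$-ified homology; for $y$-ification see [BS, GH, Sa]. Over the sphere $y$ does not exist, but $y^2$ does, and $2u_n$ appears as a trace. Section 4 proves Theorem 1.3.

## 2. The colored unknot as a ring spectrum

### 2.1. Grading and other conventions

The *weight* is half the quantum degree. We write $M^w$ for the weight $w$ part of $M$ and put $M(k)=q^{2k}M$. A class of homological degree $d$ and weight $w$ has *bidegree* $(d,w)$ and *defect* $2w-d$.

All constructions are derived. Rings are $E_1$, commutative rings are $E_\infty$, and endomorphisms are composed from left to right. The *cells* of an $R_n$-module $M$ are generators of $H_*(\mathbb S\wedge_{R_n}M)$. A module bounded below in weight vanishes if $\mathbb S\wedge_{R_n}M$ does, as one sees in its lowest weight.

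In Bar-Natan's category we normalize $\sigma_i=\operatorname{Cone}(qe_i\to1)$, so that
$$\sigma_ie_i\simeq\Sigma q^2e_i,\qquad \sigma_i\sigma_{i\pm1}e_i\simeq\Sigma q\,e_{i\pm1}e_i.\tag{1}$$
Put $P'=P_{n-1}\sqcup1$.

**Theorem 2.1** (Hogancamp [H]).

1. *$H_*R_n$ is graded commutative, and $H_{2k-2}R_n^k=\mathbb Zu_k$ for $1\le k\le n$.*
2. *The chain complex of $R_n$ is equivalent over $\mathbb Z[u_1,\dots,u_n]$ to $\mathbb Z[u_1,\dots,u_n]/(u_1^2)\otimes\bigwedge[\xi_2,\dots,\xi_n]$. Here $\xi_k$ has bidegree $(2k-1,k+1)$, $d(1)=0$, and $d\xi_k\in2u_1u_k+\mathbb Z[u_2,\dots,u_{k-1}]$.*
3. *The cone $Q_n$ of $u_n$ on $P_n$ is an iterated cone of suspensions of $P'$, $q^{2n}P'$, and complexes $q^jP'e_{n-1}e_{n-2}\cdots e_i$ with $0<j<2n$.*
4. *$\bigotimes_{k=2}^n(Q_k\sqcup1_{n-k})$ is homotopy equivalent to a bounded complex.*

### 2.2. Dots

Let $\mathcal H_n$ be the spectral arc category of Lawson–Lipshitz–Sarkar [LLS1], whose objects are the crossingless $(n,n)$-tangles without circles. As noted in [SW], $\mathcal P_n$ is the image of $1$ under the localization of $\mathcal H_n$-modules that kills all other objects. The local modules are generated by $\mathcal P_n$, and $R_n=\operatorname{Hom}(1,\mathcal P_n)$.

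Let $\Lambda=\mathbb S[x]$, $\Lambda_2=\mathbb S[x,x']$ and $A=\mathbb S[x]/x^2$ be the suspension spectra of the evident pointed commutative monoids, with variables in bidegree $(0,1)$. Sending $x'$ to $x$ gives maps $\Lambda_2\to\Lambda\to A$.

**Proposition 2.2.** *$R_n$ is a $\Lambda_2$-algebra, with $x$ and $x'$ acting as dots at the two ends of the last strand. Adding a strand gives a $\Lambda_2$-algebra map $R_{n-1}\wedge A\to R_n$, where $\Lambda_2$ acts on the source through $A$.*

*Proof.* Composition in $\mathcal H_n$ is defined by finite correspondences attached to saddle cobordisms [LLS1, §§2.11, 3]. Label the boundary circles of such a cobordism by $1$ or $x$. The associated set is a product over components. Consider a component of genus $g$ with $i$ incoming labels $x$ and $j$ outgoing labels $1$. It contributes the empty set unless $g+i+j=1$, in which case it contributes $2^g$ points.

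For $(d,d')\in\mathbb N^2$, put $d$ and $d'$ dots on the components meeting the two ends of the last strand. Apply the same rule, adding the number of dots on a component to $g+i+j$. The bijections for composites are defined one component at a time. On an undotted component use those of [LLS1]. On a dotted component both sets count the same matrix entry of Khovanov's TQFT, which is 0 or 1. So the bijection is unique and coherence is automatic.

Graded $\Lambda_2$-modules are functors to spectra, with Day convolution, from the category of weights whose morphisms $w\to w+d+d'$ are the pairs $(d,d')$. We have therefore enriched $\mathcal H_n$ in graded $\Lambda_2$-modules.

On the objects $a\sqcup1$, the last strand sweeps out a separate genus zero component carrying all the dots. This full subcategory is thus $\mathcal H_{n-1}\wedge A$. Its inclusion descends to the localizations, where we take endomorphisms of $1$. ∎

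### 2.3. Adding a strand

The next lemma is the partial trace of the Cooper–Krushkal recursion; compare [CK, H, SW]. Let $J=J_n=\sigma_{n-1}\cdots\sigma_1\sigma_1\cdots\sigma_{n-1}$.

**Lemma 2.3.** *The left $R_{n-1}$-module $R_n$ has one cell in each of the bidegrees*
$$k(2n-2,n)\quad(k\ge0),\qquad k(2n-2,n)+(1,1)\quad(k\ge1),$$
*and no others. On chains, $\operatorname{Hom}(1,P'J)\to R_n$ is the inclusion of the cells $(0,0)$ and $(2n-2,n)$.*

*Proof.* We work with chains. The braid $J_{n-1}J_n$ carries the last two strands around the others and twists them once. By (1), $J_{n-1}J_ne_{n-1}\simeq\Sigma^{2n-2}q^{2n}e_{n-1}$. Since $P'$ absorbs $J_{n-1}$,
$$P'J^ke_{n-1}\simeq\Sigma^{k(2n-2)}q^{2nk}P'e_{n-1}.\tag{2}$$
Hence $\operatorname{colim}_kP'J^k$ kills all turnbacks, and so it is $P_n$.

Let $\operatorname{Tr}$ close the last strand, and put
$$F(M)=\operatorname{Hom}(1,P'M)\simeq\operatorname{Hom}(P_{n-1},\,qP_{n-1}\operatorname{Tr}M).$$
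Filter $J^{k+1}/J^k$ by the initial subwords of the last copy of $J$. A letter $\sigma_i$ with $i<n-1$ gives a quotient ending in $e_i$, which $F$ kills. The first and last letters give $\Sigma qJ^ke_{n-1}$ and $q^{-1}J^{k+1}e_{n-1}$. Since $F(e_{n-1})=qR_{n-1}$, equation (2) turns these into cells in bidegrees $k(2n-2,n)+(1,1)$ and $(k+1)(2n-2,n)$.

Finally, $F(1)$ has cells $1$ and $x$. The cell $(1,1)$ cancels $x$, since its boundary is the sum of the dots on the last two strands. The remaining cells have distinct weights. ∎

In particular, $R_{n-1}\to R_n$ is an equivalence in weights below $n$, and its cofiber in weight $n$ is $S^{2n-2}$, generated by $u_n$.

### 2.4. Traces

The next argument follows the construction of traces from shadows in [PS].

**Lemma 2.4.** *$R_n$ is homotopy commutative, and the map of spectra $R_n\to THH(R_n)$ has a left inverse.*

*Proof.* By planar gluing [LLS2, §4; SW, §4], stacking defines a product $\otimes$ of $\mathcal H_n$-modules. It preserves colimits in each variable and is associative and unital up to natural equivalence. On local modules its unit is $\mathcal P=\mathcal P_n$. The Eckmann–Hilton argument gives homotopy commutativity.

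Write $\langle M\rangle=\operatorname{Hom}(1,M)$ for the closure. Sliding one box around the closure is an isotopy of the plane which ends as a translation on each box. The correspondences of [LLS1] are natural under the resulting diffeomorphism, so there is a natural equivalence $\langle M\otimes N\rangle\simeq\langle N\otimes M\rangle$.

Let $[M,-]$ be right adjoint to $M\otimes-$ on local modules. Since $\mathcal P$ is the unit, for $M,N$ in the full subcategory on $\mathcal P$ we have natural equivalences
$$\operatorname{Hom}(M,N)\simeq\langle[M,N]\rangle\simeq\langle[M,\mathcal P]\otimes N\rangle\simeq\langle N\otimes[M,\mathcal P]\rangle.$$
Taking coends over this subcategory and evaluating gives
$$THH(R_n)\simeq\Big\langle\int^MM\otimes[M,\mathcal P]\Big\rangle\longrightarrow\langle\mathcal P\rangle=R_n.$$
Its restriction to $R_n$ is induced by $\mathcal P\otimes[\mathcal P,\mathcal P]\to\mathcal P$, which is an equivalence. ∎

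## 3. Lifting the periodicity operators

### 3.1. The operator $y$

Put $V=A\wedge_{\Lambda_2}\Lambda$. Left multiplication by $R_{n-1}\wedge A$ and right multiplication by $\Lambda$ make $R_n$ an $R_{n-1}\wedge V$-module. The map of Proposition 2.2 is linear for this structure, with $V$ acting on the source through $V\to A$.

For a $V$-module $M$ define
$$Y(M)=\operatorname{Hom}_V(A,M),$$
and let $\mathrm{ev}:Y(M)\to M$ be restriction along $V\to A$. The ring $D=Y(A)$ acts on $Y(M)$, and $x$ is central in $D$.

**Lemma 3.1.** *$D^{-k}$ is the Spanier–Whitehead dual of $\mathbb{CP}^{k+1}_+/\mathbb{CP}^{k-1}_+$, where $\mathbb{CP}^j$ is empty for $j<0$. If $E$ is admissible, there is a class*
$$y\in\pi_{-2}(E\wedge D^{-1})=\widetilde E^2(\mathbb{CP}^2)$$
*restricting to $1$ on $\mathbb{CP}^1$. For any such $y$ and any $E\wedge V$-module $M$ there is a fiber sequence*
$$\Sigma^{-2}Y(M)(-1)\xrightarrow{\,y\,}Y(M)\xrightarrow{\rm ev}M.\tag{3}$$

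*Proof.* Tensoring commutative rings with spaces gives $\Lambda\wedge_{\Lambda_2}\Lambda=S^1\otimes\Lambda$ and $\Lambda\wedge_{S^1\otimes\Lambda}\Lambda=S^2\otimes\Lambda$. Thus $D=\operatorname{Hom}_\Lambda(S^2\otimes\Lambda,A)$. The weight $w$ part of $S^2\otimes\Lambda$ is $\operatorname{Sym}^w(S^2)_+=\mathbb{CP}^w_+$, and $x$ acts by the standard inclusions. As $A$ consists of a sphere in each of the weights 0 and 1, the first claim follows. The class $y$ exists because $\mathbb{CP}^2=S^2\cup_\eta e^4$.

We have $V\wedge_A\mathbb S=\mathbb S\vee\Sigma\mathbb S(1)$. So the cofiber of $V\to A$ is a free $A$-module on one cell of bidegree $(2,1)$, and this cell is $\mathbb{CP}^1$. The map $y:E\wedge A\to\Sigma^2E\wedge A(1)$ vanishes on $E\wedge V$ for weight reasons. The induced map from the cofiber is an equivalence on that cell, hence an equivalence. Mapping into $M$ gives (3). ∎

In particular $H_*D=\mathbb Z[x,y]/(x^2)$. The class $y$ is unique when $\pi_2E=0$, as for $H\mathbb Z$ and $\mathbb S[1/2]$.

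### 3.2. Expanding a dot

Fix $(E,y)$ and put $Y=Y(E\wedge R_n)$. Let $\mathbf 1\in\pi_0Y^0$ be the element given by $A\to R_n$. For $w<n$, Lemma 2.3 and (3) show that $y$ is injective on $\pi_*Y^{w+1}$ and that
$$\pi_*Y^w=\pi_*(E\wedge R_{n-1}^w)\cdot\mathbf 1\ \oplus\ y\,\pi_*Y^{w+1}.$$
There is therefore a unique expansion
$$x\cdot\mathbf 1=\sum_{k=1}^{n-1}u_k^E\,y^{k-1}\cdot\mathbf 1+y^{n-1}z,\tag{4}$$
with $u_k^E\in\pi_{2k-2}(E\wedge R_{n-1}^k)$ and $z\in\pi_{2n-2}Y^n$.

**Definition 3.2.** Set $u_n^E=\mathrm{ev}(z)$.

These classes are natural in $(E,y)$, and $u_1^E$ maps to $x$ in $E\wedge R_n$. We identify them using the link splitting idea of Batson–Seed [BS].

**Proposition 3.3.** *The image of $u_k^E$ in $H_*(R_n;\pi_0E)$ is $\pm u_k$.*

*Proof.* By naturality we may take $E=H\mathbb Z$ and work with chains. Adding strands on the left is compatible with (4). By the mirror image of Lemma 2.3 it identifies $R_k$ with $R_n$ in weights at most $k$. So it suffices to treat $k=n$, and to prove that $\mathrm{ev}(z)\ne0$ with coefficients in every prime field.

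Resolve $\mathbb Z[x]$ over $\mathbb Z[x,x']$ by the Koszul complex. A $\Lambda$-module structure on a complex of tangles is then given by an operator $\theta$ with $[d,\theta]=x-x'$ and $\theta^2=0$. These operators add under stacking, and $\theta=0$ when the last strand is vertical. In these terms
$$Y(M)=(M[[y]],\,d+y\theta).$$
Call a complex *induced* if it is $Q\oplus\theta Q$ for a subcomplex $Q$ on which $\theta$ is injective. Stacking preserves this property. For an induced complex, $y$ acts by zero on $H_*Y(\operatorname{Hom}(1,-))$.

The reduced complex of $\sigma_{n-1}^2$ is
$$C=\big(q^3e_{n-1}\xrightarrow{x-x'}qe_{n-1}\longrightarrow1\big).$$
Let $\theta$ be the identity from the middle term to the left term, and zero elsewhere. Then $C/1$ is induced.

The braid $J$ is a product of $n-1$ conjugates $\beta_i\sigma_{n-1}^2\beta_i^{-1}$, with each $\beta_i$ a braid on the first $n-1$ strands. Put $N=\operatorname{Hom}(1,P'\prod_i\beta_iC\beta_i^{-1})$. The inclusions $1\subset C$, followed by localization, factor the map of Proposition 2.2 into $V$-linear maps
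$$R_{n-1}\otimes A\longrightarrow N\longrightarrow R_n .$$
The cone of the first is filtered by $n-1$ induced pieces. So the kernel of
$$H_*Y(R_{n-1}\otimes A)=H_*(R_{n-1})[x][[y]]/(x^2)\longrightarrow H_*Y(N)$$
is killed by $y^{n-1}$, and is therefore zero. In particular $g=x-\sum_{k<n}u_k^Ey^{k-1}$ is nonzero in $H_*Y(N)$.

Suppose that $\mathrm{ev}(z)=0$. Then $g$ is divisible by $y^n$ in $H_*Y(R_n)$. The weight 1 part of $Y(M)/y^n$ depends only on the weights at most $n$ of $M$, and in these weights $N\simeq R_n$. So $g=y^nz'$ in $H_*Y(N)$, with $z'$ of defect 2 and weight $n+1$.

By Lemma 2.3 and Theorem 2.1(2), $N$ has no homology of defect 2 in weights above $n$. Since $y$ has defect 0, the same holds for $Y(N)$. Hence $g=0$, a contradiction. ∎

From now on we fix the signs by $u_k=u_k^{H\mathbb Z}$, and we drop the superscript $E$ when no confusion is possible.

**Lemma 3.4.** *The relations $r_1=\dots=r_n=0$ hold in $\pi_*(E\wedge R_n)$. The first $n-1$ already hold in $\pi_*(E\wedge R_{n-1})$.*

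*Proof.* By Proposition 3.3, ev is also surjective in weight $n$. So $y$ is injective on $\pi_*Y^w$ for $w\le n+1$. Multiply (4) by $x$ and substitute (4) into the result. This gives
$$0=\sum_{k<n}r_ky^{k-1}\cdot\mathbf 1+y^{n-1}z'',\qquad \mathrm{ev}(z'')=r_n,$$
where we use that $u_1=x$ is central in $R_n$. By Lemma 2.3, $\pi_*(E\wedge R_{n-1})\to\pi_*(E\wedge R_n)$ is injective in the bidegree $(2k-2,k+1)$ of $r_k$ for $k<n$. Now apply ev and cancel $y$, alternately. ∎

### 3.3. The recursion

*Proof of Theorem 1.2.* Let $\mathbb S[u]$ be the free associative ring on a class of bidegree $(2n-2,n)$, acting on the right of $E\wedge R_n$ by $u_n$. Then $B[u]$ is the free $(B,\mathbb S[u])$-bimodule, and the unit gives a map $\phi:B[u]\to E\wedge R_n$. The element
$$r=2u_1u+\sum_{1<i<n}u_iu_{n+1-i}$$
defines a bimodule self-map of $B[u]$. By Lemma 3.4, $\phi$ extends to a bimodule map $\bar\phi:B[u]/r\to E\wedge R_n$.

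In weights at most $n+1$, Lemma 2.3 shows that $E\wedge R_n$ is obtained from $B[u]$ by attaching one cell along a class $\rho$ of bidegree $(2n-2,n+1)$. If $\bar\phi$ has degree $c\in\pi_0E$ on this cell, then $r=c\rho$. By Theorem 2.1(2), the cokernel of $H_*R_{n-1}\to H_*R_n$ in this bidegree is $\mathbb Z/2$, generated by $u_1u_n$. So in homology the coefficient of $u_1u$ in $\rho$ is twice a unit. Hence $c$ is a unit, and $\bar\phi$ is an equivalence in weights at most $n+1$.

Now apply $E\wedge_B(-)/u$ to $\bar\phi$. The source becomes concentrated in weights 0 and $n+1$. The target becomes concentrated in weights at most $n+1$, by Theorem 2.1(3) and the computation of $F$ in Lemma 2.3. So this functor kills the cofiber of $\bar\phi$. It also preserves the lowest nonzero weight of any bimodule, so that cofiber is zero. ∎

**Corollary 3.5.** *Hogancamp's bounded categorification of $\prod_{k=2}^n(1-q^{2k})\,p_n$ lifts to a compact $\mathcal H_n[1/2]$-module.*

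*Proof.* Stack the cofibers of the lifts of $u_k$ on $\mathcal P_k[1/2]\sqcup1_{n-k}$. The result is bounded below, and its chain complex is perfect by Theorem 2.1(4). It is therefore compact. ∎

### 3.4. Working over the sphere

Both $\mathbb{CP}^3/\mathbb{CP}^1$ and $\mathbb{CP}^1_+$ are stably wedges of spheres. By Lemma 3.1 there are classes
$$v\in\pi_{-4}D^{-2},\qquad f\in\pi_{-2}D^0$$
with Hurewicz images $y^2$ and $xy$. They commute, because $\pi_{-6}D^{-2}=H_{-6}D^{-2}$.

*Proof of Theorem 1.1.* The case $n=1$ is trivial, so let $n\ge2$. Let $\bar R$ and $M$ be the quotients of $R_n$ and $R_{n+1}$ by the weights above $n$. Then $M$ is an $\bar R\wedge V$-module, free of rank one over $\bar R$. Put $Y=Y(M)$.

The $V$-module $A$ has finitely many cells in each weight. So each $Y^w$ is a finite spectrum, and $H\mathbb Z\wedge Y=Y(H\mathbb Z\wedge M)$. By (3), and by (4) for $n+1$ strands,
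$$H_*Y=H_*(\bar R)[y],\qquad\text{with } x\text{ acting as }\sum_{k\le n}u_ky^{k-1}.$$

Regard $Y$ as a module over $\bar R\wedge\mathbb S[v]$, where $\mathbb S[v]$ is free associative. Since $x$ and $f$ commute with $v$, they give endomorphisms of this module. Let $\Omega=\mathbb S[v]/v^n$ be the truncation by weight, and put
$$\Gamma=\bar R\wedge\Omega,\qquad Z=\Omega\wedge_{\mathbb S[v]}Y.$$

The $\Gamma$-module $Z$ is compact. Indeed, $Y/v$ is a two-cell $\bar R$-module. The weight filtration of $\Omega$ gives any $\Gamma$-module $N$ a finite filtration by shifts of $\mathbb S\wedge_\Omega N$. Thus $\operatorname{Hom}_\Gamma(Z,N)$ is a finite extension of shifts of $\operatorname{Hom}_{\bar R}(Y/v,\mathbb S\wedge_\Omega N)$, which commutes with sums.

By Morita invariance [BM], the endomorphisms $x$ and $f$ of $Z$ have traces in $\pi_*THH(\Gamma)$. After smashing with $H\mathbb Z$, the module $Z$ is free on $1$ and $y$. Summing diagonal entries, the Hurewicz images of the two traces are the images of
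$$2\sum_iu_{2i+1}v^i\qquad\text{and}\qquad2\sum_iu_{2i}v^i$$
under $H_*\Gamma\to H_*THH(\Gamma)$.

Now $THH(\Gamma)=THH(\bar R)\wedge THH(\Omega)$. For $i=\lfloor n/2\rfloor$, the weight $-2i$ part of $THH(\Omega)$ is $S^1_+\wedge_{C_i}(S^{-4})^{\wedge i}$. This is the mapping torus of a degree one map of a sphere, so it retracts onto the cell $v^i$.

Apply this retraction to the trace of $x$ if $n$ is odd, and to the trace of $f$ if $n$ is even. We find that the image of $2u_n$ in $THH(\bar R)^n=THH(R_n)^n$ is spherical. Lemma 2.4 finishes the proof. ∎

## 4. Examples

### 4.1. The unknot with an odd color

Let $G_n=\mathbb Z[u_1,\dots,u_n]/(r_1,\dots,r_n)$. A polynomial of degree $d$ has defect $2d$.

**Lemma 4.1.** *The map $G_n\to H_*R_n$ is bijective in defects $0,1,2,3,4,6$, and injective with torsion-free cokernel in defect 8. In defect 5, $H_*R_n$ is torsion-free.*

*Proof.* This is clear for $n=1$. Assume it for $H'=H_*R_{n-1}$. The signs of the $u_k$ chosen for $n$ and for $n-1$ strands may differ. However, both versions of $r_k$ vanish in $H'$ for $k<n$, so by the case of defect 4 they agree up to sign.

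Theorem 1.2 gives an exact sequence
$$0\to H'[u_n]/(r_n)\to H_*R_n\to\ker\big(r_n:H'[u_n]\to H'[u_n]\big)\to0,$$
whose last map lowers defect by 3. The kernel on the right vanishes in defects at most 1 and in defect 3. It is torsion-free in defects 2 and 5. In defects at most 8, the multiples of $r_n$ in $H'[u_n]$ are multiples by polynomials. Each claim follows. ∎

*Proof of Theorem 1.3(1) and (2).* Take $E=MU$, with $y$ given by the complex orientation. Consider the Hurewicz map
$$h:MU_*R_n\to H_*(R_n)[b_1,b_2,\dots].$$
On coefficients, $h(\pi_2MU)$ is generated by $2b_1$, and $h(\pi_4MU)$ by $4b_1^2$ and $3b_2-2b_1^2$ [A, Part II]. The orientation maps to $\tilde y=y+bxy^2$ with $b=\pm b_1$, so $\tilde y^k=y^k+kbxy^{k+1}$.

Put $\tilde u_k=h(u_k^{MU})$, and form the polynomials $u=\sum u_ky^{k-1}$ and $\tilde u=\sum\tilde u_ky^{k-1}$. Comparing the expansions (4) for $y$ and $\tilde y$ over $H\mathbb Z\wedge MU$ gives
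$$u\equiv\tilde u+by^2u\,\tilde u'\pmod{y^n}.$$
Write $y^2uu'=\sum\tau_ky^{k-1}$, and let $I=(\tau_1,\dots,\tau_n)$. Since $u^2\equiv0 \pmod{y^n}$, we have $2I=0$. Solving in powers of $b$ yields
$$\tilde u_k\equiv u_k\pmod{I[b]},\qquad\tilde u_n=u_n-b\tau_n+O(b^2).\tag{5}$$
Let $n=2m+1$ and $t=\sum_{i\le m}u_iu_{n-i}$. Then $2t=r_{n-1}=0$, so $\tau_n=(n-2)t=t$.

Suppose that $s\in\pi_*R_n$ lifts $u_n^k$. Then $h(s)=u_n^k$, and $\zeta=(u_n^{MU})^k-s$ comes from $\tau_{\ge2}MU\wedge R_n$.

**Odd $k$.** The coefficient of $b_1$ in $h(\zeta)$ is divisible by 2. So $u_n^{k-1}t=0$ in mod 2 homology. By Theorem 1.2, $H_*(R_{n-1};\mathbb F_2)[u_n]/(r_n)$ injects into $H_*(R_n;\mathbb F_2)$. Modulo 2, $r_n=u_{m+1}^2$, which does not involve $u_n$ and has larger weight than $t$. Hence $t=0$ in $H_*(R_{n-1};\mathbb F_2)$. This contradicts Lemma 4.1, because the only quadratic relation in weight $n$ is $2t$.

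**The case $k=2$.** The leading term of $\zeta$ in $H_*R_n\otimes\pi_2MU$ has defect 6. By Lemma 4.1 it is $p(u_1,\dots,u_n)\otimes a$, for a polynomial $p$ and a generator $a$. Then $\zeta-a\,p(u_1^{MU},\dots,u_n^{MU})$ comes from $\tau_{\ge4}MU\wedge R_n$.

By (5) and $2I=0$, the subtracted term has Hurewicz image $\pm2b_1p$, and $\tilde u_n^2=u_n^2+b_1^2t^2+O(b^3)$. Hence $t^2b_1^2$ lies in the image of $H_*R_n\otimes h(\pi_4MU)$. The map to $\mathbb Z/4$ given by $b_1^2\mapsto1$ and $b_2\mapsto2$ kills $h(\pi_4MU)$. So $t^2\in4H_*R_n$, and Lemma 4.1 gives $t^2\in4G_n$.

We show that this is impossible for $m\ge3$. Write $r_{2i-1}=u_i^2+2s_i$ and $r_{2i}=2t_i$ as polynomials. In $G_n$ we have $t^2=2\gamma$, where
$$\gamma=-\sum_{i\le m}s_iu_{n-i}^2+\sum_{i<j\le m}u_iu_{n-i}u_ju_{n-j}.$$
So $\gamma$ is congruent modulo $2G_n$ to an element killed by 2.

The elements of $G_n$ killed by 2 lie in $(t_1,\dots,t_m)$. Indeed, suppose $2g=\sum a_ir_{2i-1}+2\sum c_it_i$ as polynomials. The sequence $u_1^2,\dots,u_{m+1}^2$ is regular modulo 2, so we can make every $a_i$ even by subtracting Koszul syzygies. Then divide by 2.

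Now reduce modulo 2 and set all variables of even index to zero. This kills every $t_i$, so $\gamma$ must vanish in
$$\mathbb F_2[u_1,u_3,\dots,u_n]/(u_i^2: i\text{ odd},\ i\le m+1).$$
Its image there is $\sum_{i\le m,\ i\text{ even}}s_iu_{n-i}^2$. The monomial $u_1u_3u_{n-2}^2$ occurs exactly once, and it is nonzero because $n-2>m+1$. This is a contradiction. ∎

### 4.2. The 4-colored unknot

*Proof of Theorem 1.3(3).* Write $R=R_4$. By Theorem 2.1, $R^0=R^1=S^0$ and $R^2=S^2$. The spectrum $R^3$ is $S^2\cup_2e^3\cup e^4$. Its top cell is attached by $\eta$ because $u_3$ is not spherical, and so $\pi_3R^3=0$.

In weight 4 we have $R_3^4=S^3\vee S^4$. Let $\mu$ and $\iota$ be the two spheres; their homology classes are $u_1\xi_2$ and $u_1u_3$. We obtain $R^4$ by attaching a 6-cell. It suffices to show that $\eta^2\mu=0$ in $R^4$, since the attaching map must then be $\eta^2\mu$.

Let $u_1\in\pi_0R_3^1$ be the preimage of $x$. The fiber of $v:A\to\Sigma^4A(2)$ is a $V$-module with cells $(0,0)$ and $(2,1)$, as one checks on homology using Lemma 3.1. So for every $V$-module $M$ there is a natural fiber sequence
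$$\Sigma^{-2}M(-1)\xrightarrow{\,j\,}Y(M)/v\xrightarrow{\rm ev}M.$$
Let $\partial$ be the boundary map from $Y(M)/v$ to $Y(M)$. Since $D^{-1}$ is dual to $\mathbb{CP}^2$, we have $\partial j(1)=\eta x$ for $M=A$. By naturality,
$$\partial j(c)=\eta xc\cdot\mathbf 1\tag{6}$$
whenever $c$ comes from $\pi_*X$ under a $V$-linear map $X\wedge A\to M$. For $M=R$, the map $j$ is injective on $\pi_*R^w$ for $w\le4$, because ev is surjective in weights at most 3.

**Step 1: $\eta u_2^2=0$ in $R^4$.** Put $Y=Y(R)$. By Proposition 3.3, in $Y/v$ we have
$$x\cdot\mathbf 1=u_1\cdot\mathbf 1+j(u_2)$$
for a generator $u_2$ of $\pi_2R^2$. Applying $\partial$ gives $\eta xu_2\cdot\mathbf 1=0$. Reducing this modulo $v$ gives $\eta u_2u_1\cdot\mathbf 1+j(\eta u_2^2)=0$. The first term vanishes since $\pi_3R^3=0$, and $j$ is injective.

**Step 2: $u_2^2=\pm2\iota+\eta\mu$.** The relation $r_3=0$ in homology gives $u_2^2=\pm2\iota+e\,\eta\mu$ for some $e\in\mathbb Z/2$. Let $N$ be the cofiber of left multiplication by $u_2$ on $R$, with boundary map $\delta:N\to\Sigma^3R(2)$. Then $\pi_4N^4=\pi_4R^4/\langle u_2^2\rangle$. If $e=0$, the class $\eta\mu$ is not divisible by 2 in this group. We show that it is divisible by 2.

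Up to sign, $u_1$ is the dot on the third strand, which is central in $R_3$ by Proposition 2.2. Hence $g=x+u_1$ acts compatibly on $Y$, $Y/v$, $Y/u_2=Y(N)$ and $Y/(v,u_2)$. Let $\Phi$ be the fiber of $Y\to Y/(v,u_2)$. Omitting shifts, it has maps
$$p:\Phi\to Y/v,\qquad p':\Phi\to Y/u_2,$$
whose restrictions to $\Sigma^{-1}Y/(v,u_2)$ are the two boundary maps, up to sign.

The element $(x-u_1)\cdot\mathbf 1$ equals $u_2j(1)$ modulo $v$. So it lifts to $\alpha\in\pi_0\Phi$ with $p(\alpha)=j(1)$. Since $g(x-u_1)\cdot\mathbf 1=0$, the class $g\alpha$ comes from $\pi_1(Y/(v,u_2))^2$. As $N^2=0$, it comes from $j(c)$ for some $c\in\pi_3N^3$. Applying $p$, and applying $\mathrm{ev}\circ p'$ together with (6), we find
$$\delta c=\pm2u_1,\qquad \eta xc\in g\,\pi_4N^3.\tag{7}$$

The map $\delta$ is injective on $\pi_3N^3$, so the first equation determines $c$. It is, up to sign, the class $\xi_2$ coming from $R_2/u_2$. In weights at most 4, the $A$-module $R_2/u_2$ has only the cells $1$ and $\xi_2$. Thus $xc=\pm\mu$.

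Finally, $g$ acts on $N$ as $2x$. Indeed, the right $R$-linear map $x-u_1$ vanishes on the generator of $N$, so it equals $\kappa\circ\delta$ for some $\kappa\in\pi_3N^3$. Its composite with $\delta$ is null, so $\delta\kappa\in\pi_0R^1$ is a multiple of $u_2$. By weight $\delta\kappa=0$, and so $\kappa=0$. Now (7) says that $\eta\mu$ is divisible by 2, as required.

Steps 1 and 2 give $\eta^2\mu=0$. So $R^4\simeq X(\varepsilon,3)\vee S^4$, and $u_4$ is not spherical.

**Step 3: $u_4^2$ is spherical.** Put $X=X(\varepsilon,3)$. By Lemma 2.4, the product $X\wedge X\to R^8$ extends over the mapping torus of the swap. Let $K_6\subset K_9$ be the mapping tori of the 6-skeleton and the 9-skeleton. In $K_9/K_6$ the two 9-cells become homotopic up to sign, so the 12-cell of $X\wedge X$ is attached by $2\eta^2=0$. Its attaching map in $K_9$ therefore comes from $\pi_{11}K_6$. This group vanishes, since $K_6$ has cells in dimensions 6 and 7 and the stable 4- and 5-stems are zero. So the 12-cell gives a spherical class mapping to $u_4^2$. ∎

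*Proof of Theorem 1.3(4).* By [LOS, Table 1], $H_*R_3[1/2]$ is free on classes of bidegrees
$$(0,0),\ (0,1),\ (2,2),\ (3,4),\ (5,5),\ (5,6)$$
and their translates by positive multiples of $(4,3)$. On all of these, $3d-4w$ lies between $-9$ and $0$. The stems 1 and 2 vanish away from 2, so $R_3[1/2]$ is a wedge of spheres.

The entries of the map $r_4$ in Theorem 1.2 are multiplications by $2u_1$ and $u_2u_3+u_3u_2$. Both lower $3d-4w$ by at least 2. A component in a stem at least 3 would therefore need a target sphere with $3d-4w\le-11$, and there is none. So $r_4$ is a matrix over $\mathbb Z[1/2]$, and its cofiber is a wedge of Moore spectra. ∎

### 4.3. The 2-colored trefoil

*Proof of Theorem 1.3(5).* Put $\chi=\sigma_2\sigma_1\sigma_3\sigma_2$. By [LOS, §4.2], $\mathcal X_{\rm col}(T_2^0)$ is computed from the closure of $\chi^3\sigma_1^{2r}$ for large $r$, with its lowest class in homological degree 0 and quantum degree 2. So quantum degree 10 corresponds to weight 4. This braid is conjugate to $\Delta^2\chi\sigma_1^{2r-4}$, where $\Delta^2=\chi^2\sigma_1^2\sigma_3^2$ is the full twist.

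Let $\beta$ be a positive braid. The cofiber of $\beta\Delta^2\to\beta\Delta^2\sigma_i$ is $\Sigma q\,\beta\Delta^2e_i$. By (1), $\Delta^2e_i$ is $\Sigma^6q^8$ times a turnback with a positive full twist on its through strands. So the closure of the cofiber has no homology in weights at most 4.

Appending positive crossings to $\Delta^2$ therefore does not change the weight 4 spectrum. Hence $\mathcal X^{10}_{\rm col}(T_2^0)\simeq R_4^4$, and part 3 applies. ∎

### 4.4. A conjecture on the even colors

By Theorem 1.1, the Hurewicz image in $\mathbb Zu_n$ has index 1 or 2. Theorem 1.3 decides which for odd $n\ge3$ and for $n=4$. The following statement is established only for $n=2$ and $n=4$.

**Conjecture 4.2.** *For even $n$, the class $u_n$ is spherical if and only if $n\equiv2\pmod4$.*
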